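# Lump solutions of arbitrary degree and lump-stripe solutions to a generalized (3+1)-dimensional B-type Kadomtsev–Petviashvili equation with non-proportional variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study a generalized (3+1)-dimensional B-type Kadomtsev–Petviashvili equation with coefficients $a(t)$ and $b(t)$. We prove that a nonsingular lump of any degree forces $a/b$ to be constant, unless its axis is parallel to $(1,1,1)$. For non-constant $a/b$ this leads to a complete classification: every lump has degree $n(n+1)$ and is given by one explicit formula with $n$ complex functions of time. If $ab>0$, every $n$ occurs, and any number of stripe solitons can be added without creating singularities.

**Keywords:** B-type Kadomtsev–Petviashvili equation; variable coefficients; lump solutions; stripe solitons; classification

## 1. Introduction

Lumps are nonsingular rational waves that decay in every direction of a plane. They were first found for the Kadomtsev–Petviashvili (KP) equation [1]. Ma [2] and Ma and Zhou [3] derived them from positive quadratic solutions of bilinear equations, and Gilson and Nimmo [4] obtained lumps of the B-type KP (BKP) equation. The KP-I equation also has travelling lumps of degree $n(n+1)$ [5], and Liu, Wei and Yang [6] proved that no other degree occurs. These results concern constant coefficients.

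Here we consider the variable-coefficient equation
$$
\rho a(t)(u_xu_{xy}+u_yu_{xx})+a(t)u_{xxxy}+b(t)(u_{xx}+u_{zz})+u_{xt}+u_{yt}+u_{zt}=0. \tag{1}
$$
The constant $\rho$ is nonzero, and $a,b$ are smooth real functions without zeros on an interval. Lan et al. [7] gave its bilinear form and its one- and two-soliton solutions. Particular lumps, breathers and rogue waves were found in [8,9].

The closest work is that of Zhu and Liu [10], who list seven quadratic families and two interaction solutions. Their families (I) and (II) are not localized in any plane, and (IV) and (V) are singular. The other three families, and both interaction solutions, require $a$ to be a constant multiple of $b$. In that case a change of time removes the variable coefficients altogether. We show that this restriction is forced in every degree, except for one direction of the axis, and we find all lumps in that direction. To our knowledge, no such result was known for Eq. (1).

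Section 2 states the lump solutions and gives examples. Section 3 proves the restriction on the axis. Section 4 constructs the lumps together with stripe solitons. Section 5 shows that there are no other lumps, and Section 6 concludes.

## 2. Lump solutions

With $u=\frac6\rho(\ln\xi)_x$, the bilinear form of Eq. (1) is [7]
$$
\left[D_t(D_x+D_y+D_z)+a(t)D_x^3D_y+b(t)(D_x^2+D_z^2)\right]\xi\cdot\xi=0. \tag{2}
$$

**Definition.** A *lump of degree $d\ge1$* is a solution $\xi>0$ of Eq. (2) with the following properties.

- It is a polynomial of degree $d$ in $x,y,z$, with coefficients smooth in $t$.
- For each $t$, its leading form vanishes exactly on a line, called the *axis*, and $\xi$ is invariant under translations along that line.
- The axis is not the $x$-axis, which would give $u=0$.

For $d=2$ this is the usual form $\zeta^2+\varsigma^2+\vartheta(t)$, with two affine functions $\zeta,\varsigma$ whose linear parts are independent. We allow any degree, and every coefficient may depend on time.

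Nothing is lost by using Eq. (2). The left side of Eq. (1) is $\frac3\rho\partial_x$ of the left side of Eq. (2) divided by $\xi^2$. For polynomials of the above kind this quotient tends to zero as $x\to\infty$, so the two equations are equivalent.

The lump profiles will solve
$$
P(D_X,D_Y)f\cdot f=0,\qquad P(k,l)=k^3l+(l-\lambda k)(l-\bar\lambda k),\qquad \lambda\in\mathbb C\setminus\mathbb R. \tag{3}
$$
Let $\Lambda(k)$ be the even holomorphic solution of $(\Lambda-\lambda)(\Lambda-\bar\lambda)+k^2\Lambda=0$ with $\Lambda(0)=\lambda$. Write $k\Lambda(k)=\sum\Lambda_jk^j$. The curve $P=0$ has two branches at the origin: $\kappa(k)=(k,k\Lambda(k))$, and the branch $\bar\kappa(k)$ with conjugate coefficients. Put
$$A(\kappa,\kappa')=-P(\kappa-\kappa')/P(\kappa+\kappa').$$
For any two zeros $\kappa=(k,k\Lambda)$ and $\kappa'=(k',k'\Lambda')$ of $P$, expansion gives
$$
P(\kappa+\kappa')=kk'\left[\tfrac32(k+k')^2(\Lambda+\Lambda')+\tfrac12(k^2-k'^2)(\Lambda-\Lambda')-(\Lambda-\Lambda')^2\right]. \tag{4}
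$$
If both lie on the first branch, the bracket is $(k+k')^2$ times a holomorphic function equal to $3\lambda$ at the origin. If they lie on different branches, it is nonzero at the origin. Hence there are convergent series, odd in each variable,
$$
\ln\left[\frac{(k+k')^2}{(k-k')^2}A(\kappa(k),\kappa(k'))\right]=\sum K_{ij}k^ik'^j,\qquad
\ln A(\kappa(k),\bar\kappa(k'))=\sum L_{ij}k^ik'^j, \tag{5}
$$
and $\bar L_{ij}=L_{ji}$.

Next put $\eta(k)=kt_1+k^3t_3+\cdots$ and $\sinh\frac12\eta(k)=\sum S_jk^j$. The Adler–Moser polynomial [11] is the Wronskian in $t_1$
$$
\Theta_n(t_1,t_3,\dots,t_{2n-1})=\mathrm{const}\cdot\mathrm{Wr}(S_1,S_3,\dots,S_{2n-1}), \tag{6}
$$
normalized to be monic in $t_1$. It is homogeneous of degree $m=n(n+1)/2$ when $t_j$ has degree $j$.

Write $\partial_j=\partial/\partial t_j$ and $\bar\partial_j=\partial/\partial\bar t_j$. For $c=(c_1,c_3,\dots,c_{2n-1})\in\mathbb C^n$, define
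$$
\tau_n(X,Y;c)=\exp\Big[\sum_{i,j}\big(\tfrac12K_{ij}\partial_i\partial_j+L_{ij}\partial_i\bar\partial_j+\tfrac12\bar K_{ij}\bar\partial_i\bar\partial_j\big)\Big]\Theta_n(\mathbf t)\Theta_n(\bar{\mathbf t}), \tag{7}
$$
evaluated at
$$t_1=w+c_1,\qquad t_j=\Lambda_jY+c_j\quad(j\ge3),\qquad w=X+\lambda Y.$$
The sum is finite, and $\tau_n$ is a real polynomial. If $X,Y$ have degree $1$ and $c_j,\bar c_j$ have degree $j$, then
$$
\tau_n=|\Theta_n(w+c_1,c_3,\dots,c_{2n-1})|^2+\text{terms of degrees }2m-2,\ 2m-4,\dots. \tag{8}
$$
In particular, the leading form in $X,Y$ is $|w|^{2m}$. The set
$$\Omega_n=\{c\in\mathbb C^n:\ \tau_n>0\text{ on }\mathbb R^2\}$$
is therefore open.

**Theorem 1.**

(i) *If Eq. (1) has a lump, of any degree, whose axis at some time is not parallel to $(1,1,1)$, then $a/b$ is constant.*

(ii) *For any $a,b$, Eq. (2) has no solution that is a polynomial of degree $d\ge1$ in $x,y,z$, smooth in $t$, with leading form positive definite on $\mathbb R^3$.*

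**Theorem 2.** *Suppose that $a/b$ is not constant. Put $\omega=|b/a|^{1/2}$, $\chi=\operatorname{sgn}(ab)$ and $\lambda=-\chi+\mathrm i$. The lumps of Eq. (1) are exactly*
$$
\xi=g(t)\,\tau_n\big(\omega(t)(x-z),\ \chi\omega(t)(y-z);\ c(t)\big),\qquad n\ge1, \tag{9}
$$
*where $g>0$ is any smooth function and $c(t)$ is any smooth curve in $\Omega_n$. The data $n,g,c$ are determined by $\xi$. If $ab>0$, every $\Omega_n$ contains balls of arbitrarily large radius.*

Family (III) of [10] shows that other axes do occur when $a/b$ is constant. Part (ii) of Theorem 1 is an analogue, in all degrees, of results on quadratic functions in [3].

We write out the first two cases for $ab>0$, where $\lambda=-1+\mathrm i$. Equations (4) and (5) give
$$
\Lambda_3=-\frac{1+\mathrm i}2,\quad K_{11}=\frac{2\mathrm i-1}3,\quad L_{11}=3,\quad L_{13}=\frac{9+3\mathrm i}2,\quad L_{33}=\frac{63}4.
$$

**(I)** For $n=1$ we have $\tau_1=|w+c_1|^2+3$. Up to a factor depending on $t$,
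$$
\xi=(x-y+\nu_1(t))^2+(y-z+\nu_2(t))^2+\frac{3a(t)}{b(t)}. \tag{10}
$$
The functions $\nu_1,\nu_2$ are free, so the lump can follow any path. Its amplitude $\max|u|=\frac6{|\rho|}\sqrt{b/(3a)}$ is fixed by the coefficients.

**(II)** For $n=2$ we have $\Theta_2=t_1^3-12t_3$. With $t_1=w+c_1$,
$$
\tau_2=\big|t_1^3+(2\mathrm i-1)t_1+6(1+\mathrm i)Y-12c_3\big|^2+3\big|3t_1^2-19+8\mathrm i\big|^2+162|t_1|^2+1350. \tag{11}
$$
Thus $\Omega_2=\mathbb C^2$. For large $|c_3|$ the profile is a triangle of three simple lumps. The free function $c_3(t)$ makes them rotate, merge or separate.

## 3. Axis of the lump solutions

In this section we use the coordinates
$$T=\int b\,dt,\qquad X=x-z+2T,\qquad Y=y-z+2T,\qquad s=z-T.$$
Then $\partial_s=\partial_x+\partial_y+\partial_z$. With $\phi=2\ln\xi$ and $\epsilon(T)=b/a$, Eq. (2) becomes
$$
\phi_{XXXY}+3\phi_{XX}\phi_{XY}+\epsilon\,\Box\phi=0,\qquad
\Box=\partial_s\partial_T+Q,\qquad Q=\partial_X^2+(\partial_X+\partial_Y)^2. \tag{12}
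$$
Define a bilinear pairing by $2\langle F,G\rangle=\Box(FG)-F\Box G-G\Box F$.

We first derive a condition on the complex poles of $u$, using the singularity expansion of Weiss, Tabor and Carnevale [12]. Suppose that locally $\xi=g(T)\prod_i(X+\psi_i(Y,s,T))$ with distinct $\psi_i$. Fix $\psi=\psi_j$, and put
$$\theta=X+\psi,\qquad l=\psi_Y,\qquad \mu=\psi_s,\qquad \nabla=\langle\theta,\cdot\,\rangle,$$
$$M=\Box\theta=\psi_{sT}+\psi_{YY},\qquad E=\langle\theta,\theta\rangle=\mu\psi_T+(l+1)^2+1.$$
Near $\theta=0$,
$$
v:=\phi_X=\frac2\theta+\sum_{n\ge1}v_n\theta^{n-1},\qquad v_n=-2\sum_{i\ne j}(\psi_j-\psi_i)^{-n}. \tag{13}
$$

**Lemma 3.** *Where $l\neq0$,*
$$
\begin{aligned}
&\epsilon\left(\psi_{sT}^2-\psi_{ss}\psi_{TT}+4\psi_{sT}\psi_{YY}-4\psi_{sY}\psi_{YT}\right)+\epsilon_T\left(\mu\psi_{YY}-\psi_T\psi_{ss}-2(l+1)\psi_{sY}\right)\\
&\qquad=6\langle l,v_2\rangle+12v_3E_Y+\frac{3l_Y}{l}\left(2Mv_2+2\nabla v_2+\Box v_1\right).
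\end{aligned} \tag{14}
$$

*Proof.* Let a prime denote $\partial_Y$. Equation (12) reads
$$l(v_{XXX}+3v_X^2)+v'_{XX}+3v_Xv'+\epsilon(Ev_X+Mv+2\nabla v+\Box\phi)=0,$$
where the prime, $\nabla$ and $\Box$ act only on the coefficients of the expansions in $\theta$. The powers $\theta^{-2},\theta^{-1},\theta,\theta^2$ give the following equations, the first being used to simplify the last two:
$$
\begin{aligned}
R_1&:=6lv_2+3v_1'+\epsilon E=0,\\
R_2&:=12lv_3+3v_2'-\epsilon M=0,\\
R_3&:=24lv_5-3v_2v_2'-\epsilon(Mv_2+2\nabla v_2+\Box v_1)=0,\\
R_4&:=12lv_3^2+6v_5'+3v_2v_3'+6v_3v_2'+\epsilon\left(Mv_3+2\nabla v_3+\tfrac12\Box v_2\right)=0.
\end{aligned}
$$
We have $\Box l=M'$, $2\nabla l=E'$ and $(\nabla v_2)'=\nabla v_2'+\langle l,v_2\rangle$. Hence the combination
$$4lR_4-R_3'-\tfrac\epsilon3\Box R_1-\tfrac{2\epsilon}3\nabla R_2-v_2R_2'$$
equals
$$
3(4lv_3+v_2')^2+\epsilon M(4lv_3+v_2')-12l'(2v_5+v_2v_3)
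+\epsilon\left[\tfrac23\nabla(\epsilon M)-\tfrac13\Box(\epsilon E)-2\langle l,v_2\rangle-4v_3E'\right].
$$
By $R_2=0$, the first two terms add up to $\frac23\epsilon^2M^2$. By $R_2=R_3=0$,
$$12l(2v_5+v_2v_3)=\epsilon(2Mv_2+2\nabla v_2+\Box v_1).$$
So the right side of Eq. (14) equals
$$\epsilon(2M^2+2\nabla M-\Box E)+\epsilon_T(\mu M-E_s).$$
Inserting $\Box E=2\nabla M+2\langle\mu,\psi_T\rangle+2\langle l,l\rangle$ gives the left side. ∎

*Proof of Theorem 1(i).* We follow the poles to infinity and apply Eq. (14) there.

**Step 1: the roots.** Let $\xi_d$ be the leading form. The top degree of Eq. (12) shows that $(\ln\xi_d)_s$ does not depend on $T$. The form $\xi_d$ is a product of complex linear forms $\ell_j$, and the real zero set of each is the axis. If the axis is not along $\partial_s$, all $\partial_s\ell_j$ are nonzero. Then $(\ln\xi_d)_s=\sum\partial_s\ell_j/\ell_j$ determines $\xi_d$ up to a scalar. Thus the axis and the factors are the same at all times, and we can write
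$$\xi=g(T)\prod_{j=1}^d(X+\psi_j),\qquad \psi_j=pY+qs+\Psi_j(r,T),\qquad r=\alpha Y+\beta s.$$
Here $p,q,\alpha,\beta$ are real constants with $(\alpha,\beta)\ne0$ and $(q,\beta)\ne0$. As $r\to\infty$, we have $\Psi_j=\sigma_jr+o(r)$ with non-real constants $\sigma_j$.

No $\Psi_j$ is affine in $r$ at any time. Otherwise $\xi$ would have an affine factor with non-real slope, and hence a real zero.

Suppose that $p=\alpha=0$. Then Eq. (12) is $\Box\phi=0$. Its poles give $\psi_s\psi_T=-2$ and $\psi_{sT}=0$, whatever the multiplicity of the root. Hence $\psi_{ss}=0$, which was just excluded. So $(p,\alpha)\ne0$, and at each root $l$ and $\mu$ tend to the nonzero constants $p+\alpha\sigma_j$ and $q+\beta\sigma_j$.

If a root has multiplicity $e$ on an open set, the coefficient of $\theta^{-4}$ in Eq. (12) is $12e(e-1)l$. Thus $e=1$.

It suffices to show that $\epsilon_T$ vanishes somewhere in every time interval, so we may shrink the interval freely. Arrange that the discriminant of $\xi$ has constant degree in $r$. The roots are then distinct for large $|r|$, holomorphic in $r^{1/d!}$, and smooth in $T$. Their Puiseux series can be differentiated term by term.

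The *order* of such a series is the largest exponent of $r$ that occurs. Shrink the interval again so that the leading coefficients of all $\Psi_i-\Psi_j$ ($i\ne j$) and all $\Psi_{j,rr}$ have no zeros. We shall use the elementary identity
$$
\sum_j\sum_{i\ne j}(z_j-z_i)^{-2}=2\sum_jz_j\sum_{i\ne j}(z_j-z_i)^{-3}. \tag{15}
$$

**Step 2: no two roots approach each other.** Suppose that the least order $\gamma$ of a difference of distinct roots is negative. Renumber so that it is attained by a difference involving $\Psi_1$. Let $\mathcal C$ be the set of $j$ with $\Psi_j-\Psi_1=z_jr^\gamma+o(r^\gamma)$. Then $|\mathcal C|\ge2$ and the $z_j$ are distinct.

Since $M$ has negative order, the coefficient of $r^{-3\gamma}$ in $R_2$ gives the locus equations of [13]:
$$
\sum_{i\in\mathcal C\setminus\{j\}}(z_j-z_i)^{-3}=0,\qquad j\in\mathcal C. \tag{16}
$$
The equation $R_1=0$ can be written as
$$
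\epsilon\psi_T=-\big[6lv_2+3v_{1,Y}+\epsilon((l+1)^2+1)\big]/\mu. \tag{17}
$$
Within $\mathcal C$, the functions $\psi_{j,T}$ differ by series of negative order, and the limits of $l$ and $\mu$ agree. The coefficient of $r^{-2\gamma}$ in Eq. (17) therefore shows that $\sum_{i\in\mathcal C\setminus\{j\}}(z_j-z_i)^{-2}$ is independent of $j$. By Eqs. (15) and (16), it is zero.

Thus $V(z)=-2\sum_{j\in\mathcal C}(z-z_j)^{-2}$ has no constant or linear term at any pole. So $V''+3V^2$ has no poles, and it vanishes identically because it decays. But at infinity it behaves like $12|\mathcal C|(|\mathcal C|-1)z^{-4}$, a contradiction.

**Step 3: the leading term of Eq. (14).** By Step 2, all $v_n$ have order at most $0$. By Eq. (17), so does $\psi_T$. The $r$-derivative of a series of order at most $0$ has order less than $-1$. Consequently
$$\Psi_{rr},\quad \Psi_{rT},\quad v_{2,r},\quad \Box v_1,\quad M,\quad v_3$$
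all have order less than $-1$; for $v_3$ we used $R_2=0$.

Let $\delta$ be the order of $\Psi_{rr}$. Since $\sigma_j$ is constant, $\Psi_{rT}$ has order at most $\delta+1$. So the product of $\Psi_{rr}$ or $\Psi_{rT}$ with any series in the list has order less than $\delta$. This also disposes of the term $v_3E_Y$, because
$$E_Y=\alpha\big[(\beta\psi_T+2\alpha(l+1))\Psi_{rr}+\mu\Psi_{rT}\big].$$
Take the coefficient of $r^\delta$ in Eq. (14) and divide by the leading coefficient of $\Psi_{rr}$. With a superscript $0$ for constant terms, we obtain
$$
-\beta^2(\epsilon\psi_T^0)_T+\epsilon_T\big(\alpha^2\mu^0-2\alpha\beta(l^0+1)\big)=3\Big(\alpha\beta+\frac{\alpha^2\mu^0}{l^0}\Big)(v_2^0)_T.
$$
Eliminating $\psi_T^0$ by Eq. (17) gives
$$
\Delta\,\epsilon_T=\Big(3\alpha\beta\mu^0+\frac{3\alpha^2(\mu^0)^2}{l^0}-6\beta^2l^0\Big)(v_2^0)_T, \tag{18}
$$
where
$$\Delta=\beta^2+\big(\beta(l^0+1)-\alpha\mu^0\big)^2=\beta^2+\big(\beta(p+1)-\alpha q\big)^2.$$
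We have $\Delta>0$, since $\beta=0$ implies $\alpha q\ne0$.

**Step 4: summation.** Now let $\mathcal C$ be the set of $j$ for which $\Psi_j-\Psi_1$ has a finite limit $z_j$. These limits are distinct by Step 2. Since $v_3^0=0$ at every root, Eq. (16) holds. By Eq. (15), the sum of $v_2^0$ over $\mathcal C$ is zero.

The constant in parentheses in Eq. (18) is the same for all $j\in\mathcal C$. Summing Eq. (18) gives $|\mathcal C|\Delta\epsilon_T=0$. Hence $\epsilon=b/a$ is constant. ∎

*Proof of Theorem 1(ii).* Let $\xi_d$ and $\xi_{d-1}$ be the two highest homogeneous parts in $X,Y,s$. The terms of degree $-2$ in Eq. (12) give
$$Q\ln\xi_d=-(\xi_{d-1}/\xi_d)_{sT}.$$
For real $(X,Y)\ne0$, the polynomial $s\mapsto\xi_d$ has $d/2$ roots in the upper half-plane and none on the real line. Their sum is $Z=\frac1{2\pi\mathrm i}\oint s(\ln\xi_d)_s\,ds$. Integration by parts gives
$$QZ=-\frac1{2\pi\mathrm i}\oint s\,(\xi_{d-1}/\xi_d)_{ssT}\,ds=0.$$
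After a linear change of variables, $Q$ is the Laplacian. So $\operatorname{Im}Z$ is harmonic on the punctured plane and homogeneous of degree one, and is therefore linear. This contradicts $\operatorname{Im}Z>0$. ∎

## 4. Lump-stripe solutions

Let $a,b$ be arbitrary, and take $\omega,\chi,\lambda$ as in Theorem 2. Suppose that $\xi$ depends only on $x-z$, $y-z$ and $t$. Then the first term of Eq. (2) vanishes. In the variables
$$
X=\omega(t)(x-z),\qquad Y=\chi\omega(t)(y-z), \tag{19}
$$
the remaining operator is $b\omega^2P(D_X,D_Y)$. Thus $\xi$ solves Eq. (2) exactly when it solves Eq. (3) at each time, and all parameters may depend on $t$. We now solve Eq. (3) for any non-real $\lambda$.

Let $\kappa_r=(k_r,l_r)$, $1\le r\le N$, be nonzero real zeros of $P$ with $P(\kappa_r+\kappa_{r'})\ne0$. The gradient of $P$ at $\kappa_r$ is real, and it is nonzero because its product with $\kappa_r$ is $-2|l_r-\lambda k_r|^2$. Hence $P(\kappa_r+\kappa(k))$ has a simple zero at $k=0$, and there is an odd series
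$$\ln A(\kappa(k),\kappa_r)=\sum d_{rj}k^j.$$
Put $d_r=(d_{r1},d_{r3},\dots,d_{r,2n-1})$.

**Theorem 4.** *For all $n\ge1$, $N\ge0$, $c\in\mathbb C^n$ and $\vartheta_r\in\mathbb R$, the real function*
$$
f=\sum_{J\subset\{1,\dots,N\}}\ \prod_{\substack{r<r'\\ r,r'\in J}}A(\kappa_r,\kappa_{r'})\ \prod_{r\in J}e^{k_rX+l_rY+\vartheta_r}\ \tau_n\Big(X,Y;\,c+\sum_{r\in J}d_r\Big) \tag{20}
$$
*solves Eq. (3). If $\operatorname{Re}\lambda<0$, then $\Omega_n$ contains balls of arbitrarily large radius, and for every $n,N$ a nonempty open set of parameters gives $f>0$.*

*Proof.* We use a long-wave limit, in the spirit of [14]. The BKP equation
$$[(D_3-D_1^3)D_{-1}+3D_1^2]\tau\cdot\tau=0$$
has Hirota's soliton solution for any number of wave vectors of the form $(k_1,k_3,k_{-1})=(p+q,\ p^3+q^3,\ p^{-1}+q^{-1})$ [15, Section 3.3]. At $(k,-2k_0l',\cdot)$-type linear restrictions its symbol reproduces $P$; precisely, for
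$$(k_1,k_3,k_{-1})=\big(k,\ (\lambda+\bar\lambda)k-l,\ -3l/|\lambda|^2\big)$$
the symbol equals $3P(k,l)/|\lambda|^2$. Every nonzero zero of $P$ has $kl\ne0$, and so gives a wave vector of the stated form. Therefore Eq. (3) has the solutions
$$
\sum_{\nu_\alpha=0,1}\ \prod_{\alpha<\beta}A(\kappa_\alpha,\kappa_\beta)^{\nu_\alpha\nu_\beta}\exp\sum_\alpha\nu_\alpha(k_\alpha X+l_\alpha Y+\vartheta_\alpha), \tag{21}
$$
for any complex phases and any nonzero complex zeros $\kappa_\alpha$ of $P$ for which the factors $A$ are defined.

Put $p_\alpha=\alpha\delta$ for $1\le\alpha\le n$, with $\delta$ small, and let
$$W=\mathrm{Wr}\big(\sinh\tfrac12\eta(p_1),\dots,\sinh\tfrac12\eta(p_n)\big).$$
By the Vandermonde formula, $W$ is a constant multiple of
$$\sum_{\sigma_\alpha=\pm1}\ \prod_\alpha\sigma_\alpha^\alpha\ \prod_{\alpha<\beta}\Big(\frac{p_\beta-p_\alpha}{p_\beta+p_\alpha}\Big)^{\sigma_\alpha\sigma_\beta/2}\exp\Big(\tfrac12\sum_\alpha\sigma_\alpha\eta(p_\alpha)\Big).$$
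Define $f_\delta$ by Eqs. (7) and (20), with $W$ in place of $\Theta_n$. Here $c_j=0$ for $j>2n-1$, and the shifts $d_{rj}$ are kept for all odd $j$.

The operator in Eq. (7) acts on each exponential by a scalar. By Eq. (5), each pair among the $2n$ vectors $\kappa(p_\alpha),\bar\kappa(p_\alpha)$ then carries the factor $A^{\sigma\sigma'/4}$. The diagonal terms of the operator give a factor independent of the signs. The shift $d_r$ gives the factor $A^{\sigma/2}$ between $\kappa_r$ and each of these $2n$ vectors.

Setting $\sigma=2\nu-1$, we see that $f_\delta$ is a solution (21) with $2n+N$ solitons, multiplied by the exponential of an affine function. So $f_\delta$ solves Eq. (3). It is holomorphic in $\delta$, and each of its Taylor coefficients is obtained by applying Eqs. (7) and (20) to the corresponding coefficient of $W(\mathbf t)W(\bar{\mathbf t})$. Finally,
$$W=C\delta^{n^2}\big(\Theta_n+O(\delta^2)\big),\qquad C\ne0.$$
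Hence $f=\lim_{\delta\to0}C^{-2}\delta^{-2n^2}f_\delta$ solves Eq. (3).

Now let $\operatorname{Re}\lambda<0$. The polynomial $\Theta_n$ solves $(D_1^4-D_1D_3)\Theta_n\cdot\Theta_n=0$ [11]. Its roots in $t_1$ are simple for generic $t_3$, as shown at the start of the proof of Lemma 5 below. Choose $c^0$ so that $\Theta(w)=\Theta_n(w+c_1,c_3,\dots)$ has simple roots at $c=c^0$.

Write $R\cdot c=(R^jc_j)_j$. By Eq. (8),
$$R^{-2m}\tau_n(RX,RY;R\cdot c)=|\Theta(w)|^2+R^{-2}H(X,Y;c,R^{-2}),$$
where $H$ is a polynomial of degree at most $2m-2$ in $X,Y$. Let $w_0$ be a root of $\Theta$. Translate $\tau_n$ by $Rw_0$, multiply by $R^{2-2m}$, and let $R\to\infty$. The limit
$$|\Theta'(w_0)|^2|w|^2+H(w_0;c^0,0)$$
solves Eq. (3). Direct substitution shows that $|w|^2+B$ is a solution only for $B=-3\operatorname{Re}\lambda/(\operatorname{Im}\lambda)^2>0$. So $H(w_0;c^0,0)>0$.

For $c$ near $c^0$ and all large $R$, it follows that $H>0$ on fixed discs around the roots. Outside these discs, $|\Theta|^2$ dominates $R^{-2}H$. Thus $R\cdot c\in\Omega_n$ for all such $c$ and $R$, and $\Omega_n$ contains arbitrarily large balls.

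The real curve $P=0$ contains the arc $k^2=-|\Lambda-\lambda|^2/\Lambda$, $l=k\Lambda$, with $\Lambda<0$. Choose distinct nearby points $\kappa_r$ on it. Then $P(\kappa_r-\kappa_{r'})>0$. Also $P(\kappa_r+\kappa_{r'})<0$, because $P(2\kappa)=-12|l-\lambda k|^2$ on the curve. So all $A(\kappa_r,\kappa_{r'})$ are positive. If $c$ is near the centre of a large enough ball in $\Omega_n$, every term of Eq. (20) is positive. These conditions are open. ∎

Whenever $ab>0$, Eqs. (19) and (20) therefore give nonsingular solutions of Eq. (1) with $n(n+1)/2$ lumps and $N$ stripe solitons. Crossing the $r$-th stripe shifts the lump parameters by $d_r$.

## 5. Completeness of the lump solutions

We need a lemma on the Korteweg–de Vries equation. Its first assertion is due to Airault, McKean and Moser [13].

**Lemma 5.** *Let $F(x,t)$ be a complex polynomial, monic of degree $m\ge1$ in $x$, with $(D_xD_t+D_x^4)F\cdot F=0$. Then $m=n(n+1)/2$ for some $n$. If a nonzero polynomial $G$ of degree $m-j<m$ in $x$ satisfies $(D_xD_t+D_x^4)F\cdot G=0$, then $j\in\{1,3,\dots,2n-1\}$.*

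*Proof.* Put $U=2(\ln F)_{xx}$, so that $2(\ln F)_{xt}+U_{xx}+3U^2=0$. Work near a generic $t$, and let $\theta=x-x_i(t)$ for a root $x_i$ of $F$. The coefficient of $\theta^{-4}$ shows that the root is simple. The coefficient of $\theta^{-1}$ then gives $U=-2\theta^{-2}+U_0+O(\theta^2)$.

The function $h=G/F$ has the form $\sum h_i(t)/(x-x_i)$ and satisfies
$$
h_{xt}+h_{xxxx}+6Uh_{xx}=0. \tag{22}
$$
Let $\mathcal L=\partial_x^3+4U\partial_x+2U_x$ be the Lenard operator. In $\mathcal Lh_x$, the coefficients of $\theta^{-5}$, $\theta^{-4}$ and $\theta^{-2}$ vanish by the expansion of $U$. The residue is $2\operatorname{Res}(Uh_{xx})$, which vanishes by Eq. (22). Hence $\mathcal Lh_x=\tilde h_{xx}$, with $\tilde h$ of the same form as $h$.

Since $U_t+U_{xxx}+6UU_x=0$, we have the standard operator identity
$$(\partial_t+\partial_x^3+6U\partial_x+6U_x)\mathcal L=\mathcal L(\partial_t+\partial_x^3+6U\partial_x).$$
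Together with decay at infinity, it shows that $\tilde h$ also satisfies Eq. (22).

At infinity $U\sim-2m/x^2$, and so
$$\mathcal Lx^{-j-1}=(j+2)\big[8m+1-(j+2)^2\big]x^{-j-4}+O(x^{-j-5}).$$
Thus, if $h$ vanishes at infinity to exact order $j$, then $\tilde h$ vanishes to exact order $j+2$, unless $8m+1=(j+2)^2$. A nonzero rational function with denominator $F$ cannot vanish there to order greater than $m$. Iterating, we find $8m+1=(j+2r)^2$ for some integer $r\ge1$. The choice $G=F_x$ gives $8m+1=(2n+1)^2$, and the assertion about $j$ follows. ∎

**Proposition 6.** *Every non-constant real polynomial solution of Eq. (3) is a constant multiple of $\tau_n(X,Y;c)$, for unique $n$ and $c$. After the leading form is normalized, $c$ depends polynomially on the coefficients of the solution.*

*Proof.* We expand in powers of $w$ and $\bar w$; compare the treatment of even KP-I lumps in [6]. Give $w$ weight $1$ and $\bar w$ weight $3$. Then
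$$P(D)=|\lambda-\bar\lambda|^2D_wD_{\bar w}+\lambda D_w^4+\cdots,$$
where the omitted terms have order four and lower the weight by more than $4$. The logarithm of the leading form of $f$ is annihilated by $\partial_w\partial_{\bar w}$. As $f$ is real, we may normalize this form to be $w^m\bar w^m$. We shall use
$$
D_wD_{\bar w}\,(w^m\bar w^m)\cdot(w^p\bar w^q)=(m-p)(m-q)\,w^{m+p-1}\bar w^{m+q-1}. \tag{23}
$$

*The degree.* We claim that every monomial of $f$ has weight at most $4m$. Otherwise, among those of larger weight, take $w^p\bar w^q$ of greatest total degree. Then $p<m<q$.

Consider the coefficient of $w^{m+p-1}\bar w^{m+q-1}$ in $P(D)f\cdot f$. Any contributing pair of monomials has total weight greater than $8m$. So one of the two has weight greater than $4m$, and hence degree at most $p+q$. Counting degrees, the other must be $w^m\bar w^m$ and the operator must be $D_wD_{\bar w}$. By Eq. (23) the coefficient is nonzero, a contradiction.

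The part of $f$ of weight $4m$ is therefore $\bar w^mF$, where $F$ is a polynomial, monic of degree $m$ in $w$. It satisfies the hypothesis of Lemma 5 with $x=w$ and $t=\lambda\bar w/|\lambda-\bar\lambda|^2$. Hence $m=n(n+1)/2$.

*The parameters.* Let $j\le2n-1$ be odd. By Eq. (8), the coefficient of $w^{m-j}\bar w^m$ in $\tau_n$ is $\gamma_jc_j$ plus a polynomial in the $c_i,\bar c_i$ with $i<j$. Here $\gamma_j$ is defined by $\partial_j\Theta_n(x,0,\dots,0)=\gamma_jx^{m-j}$.

To see that $\gamma_j\ne0$, note that $\partial_jS_e=2^{j-1}\partial_1^jS_e$, and that $S_e(x,0,\dots)$ is a positive multiple of $x^e$. Differentiating Eq. (6) therefore gives a nonempty sum of Wronskians of monomials. In each, one odd exponent $e\ge j$ is replaced by the even exponent $e-j$, which passes exactly $(j-1)/2$ of the other exponents. All these Vandermonde determinants are nonzero and have the same sign.

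There is thus a unique $c$ for which $f$ and $\tau_n$ have the same coefficients of $w^{m-j}\bar w^m$ for $j=1,3,\dots,2n-1$. It depends polynomially on the coefficients of $f$.

*Uniqueness.* Suppose that $g=f-\tau_n\ne0$. By Theorem 4 with $N=0$, we have $P(D)(f+\tau_n)\cdot g=0$. By Eq. (23), the leading form of $g$ is
$$Cw^{m-j}\bar w^m+\bar Cw^m\bar w^{m-j},\qquad C\ne0,\quad 1\le j\le m.$$
Every monomial of $g$ has weight at most $4m-j$. Indeed, an exception $w^p\bar w^q$ of greatest degree would have $p<m<q$. Since $f+\tau_n$ has weight at most $4m$, the term (23) could not cancel, exactly as above.

The part of $g$ of weight $4m-j$ is then $\bar w^mG$, where $G=Cw^{m-j}+\cdots$ is a polynomial and $(D_xD_t+D_x^4)F\cdot G=0$. By Lemma 5, $j$ is odd and at most $2n-1$. Our choice of $c$ now gives $C=0$, a contradiction. ∎

*Proof of Theorem 2.* By Theorem 1(i), a lump depends only on $x-z$, $y-z$ and $t$. In the variables (19) it solves Eq. (3) at each time. Proposition 6 gives Eq. (9), with unique smooth $g$ and $c$, and positivity means that $g>0$ and $c(t)\in\Omega_n$. The converse and the last assertion follow from Eq. (8) and Theorem 4, since $\operatorname{Re}\lambda=-1$ when $ab>0$. ∎

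## 6. Conclusion

A lump of Eq. (1) whose axis is not parallel to $(1,1,1)$ exists only if $a$ and $b$ are proportional, whatever its degree. When they are not proportional, all lumps are given by Eq. (9). For $ab>0$ every degree $n(n+1)$ occurs, and Eq. (20) adds any number of stripe solitons.

Two questions are left open. For $ab<0$ the classification holds and $\Omega_1$ is empty, but we have not decided whether $\Omega_n$ is empty for $n\ge2$. We have also not treated superpositions of lumps with curved or non-parallel axes.
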